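# Exact bosonization of the Calogero-Sutherland model: form-factors between arbitrary eigenstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the matrix elements of the field operator of the Calogero-Sutherland model between two arbitrary eigenstates. For any particle number, any real coupling $\lambda>0$ and any exchange statistics, the result is a single determinant. The same holds for the twist field, whose derivative gives the density. Both determinants are averages of free-field vertex operators in momentum space, with a screening charge in each gap between the initial momenta. The Coulomb gas product known for the ground state is the case in which every screening sum has one term.

---

The Calogero-Sutherland (CS) model [1] describes $N$ particles on a ring, taken here of length $2\pi$, with the Hamiltonian

$$H=-\sum_j\partial_{\theta_j}^2+\sum_{i<j}\frac{\lambda(\lambda-1)}{2\sin^2\frac{\theta_i-\theta_j}{2}},\qquad\lambda>0. \tag{1}$$

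Its eigenstates are labelled by asymptotic momenta from the set

$$X_N=\{x\in\mathbb R^N:\ x_j-x_{j+1}\in\lambda+\mathbb Z_{\ge0}\}$$

and have energy $\sum_jx_j^2$. In the ground state all spacings equal $\lambda$.

The ground-state correlation functions at rational $\lambda=p/q$ were found by Ha [2], confirming a conjecture of Haldane (see also [3,4]). In the thermodynamic limit the field operator creates $q-1$ quasiparticles with rapidities $k_i$ and $p$ quasiholes with rapidities $v_j$. The amplitude is proportional to

$$\frac{\prod_{i<j}(k_i-k_j)^\lambda\prod_{i<j}(v_i-v_j)^{1/\lambda}}{\prod_{i,j}(k_i-v_j)}\prod_i(k_i^2-1)^{\frac{\lambda-1}2}\prod_j(1-v_j^2)^{\frac{1/\lambda-1}2}. \tag{2}$$

Khveshchenko [5] recognized (2), and its analogue for the density, as Gaussian averages of vertex operators in momentum space. He proposed that this reflects an exact bosonization valid at all scales.

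Such a bosonization must give all matrix elements of the field, whereas (2) has the ground state on one side. Later work produced the particle propagator [6], real-space bosonizations of the Hamiltonian and its eigenstates [7], and few-particle form-factors in the chiral limit [8]. For the Bose gas with contact interaction, and its anyonic version, form-factors between arbitrary states are given by determinants [9,10]. To our knowledge, no such formula has been obtained for the field operator of (1) at general coupling.

In this Letter we derive that formula and its free-field representation. The starting point is the observation of Lassalle and Schlosser [11] that the inverse of the Pieri rule contains a determinant. We extend this inverse to arbitrary boundary twists and compose it with the branching rule. The factors that couple the intermediate momenta then cancel, and a multiple sum collapses to one determinant.

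A wave function is fixed by its values on the sector $D_N=\{0<\theta_1<\dots<\theta_N<2\pi\}$. Statistics and magnetic flux enter only through the phase $e^{2\pi ic}$ acquired under $(\theta_1,\dots,\theta_N)\to(\theta_2,\dots,\theta_N,\theta_1+2\pi)$. Without flux, $c=0$ for bosons and $c=\vartheta(N-1)/2$ for anyons with exchange phase $e^{i\pi\vartheta}$. We leave $c$ free in both the initial and the final state, so every statistics is included.

Write $x_j=\mu_j+c+\lambda(N+1-2j)/2$ with a partition $\mu$. Put $z_j=e^{i\theta_j}$, $x_{ij}=x_i-x_j$, $|x|=\sum_jx_j$, and

$$h=\frac\lambda2,\qquad a(t)=\frac{\Gamma(t+h)}{\Gamma(t+1-h)},\qquad \Delta(x)=\prod_{i<j}x_{ij},\qquad \Pi(x)=\prod_{i<j}a(x_{ij}+h)\,a(x_{ij}-h). \tag{3}$$

Let $P_\mu$ be the Jack polynomial with parameter $1/\lambda$. The eigenfunctions normalized on $D_N$ are [12]

$$\Psi_x=\frac{\Delta(x)\,\Pi(x)^{1/2}}{(2\pi)^{N/2}c_N}\,\Psi_0\,\Phi_x,\qquad \Phi_x=e^{ic\sum_j\theta_j}\frac{P_\mu(z)}{P_\mu(1,\dots,1)}, \tag{4}$$

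where $\Psi_0=\prod_{i<j}|z_i-z_j|^\lambda$ and $c_N=\prod_{j=1}^N\Gamma(j\lambda)/\Gamma(\lambda)$. States with the same twist are orthogonal, and $\Phi_{x+\sigma}=e^{i\sigma\sum_j\theta_j}\Phi_x$.

For a final state $u=(u_1,\dots,u_n)\in X_n$, the form-factors of the field $\psi$ and of the twist field $T$ at the origin are

$$\langle u|\psi|x\rangle=\int_{D_n}\overline{\Psi_u(\theta)}\,\Psi_x(0,\theta)\,d\theta,\qquad \langle u|T|x\rangle=\int_{D_n}\overline{\Psi_u(\theta)}\,\Psi_x(\theta)\,d\theta . \tag{5}$$

For $\psi$ we have $N=n+1$ and label the initial momenta $x_0,\dots,x_n$. For $T$ we have $N=n$ and label them $x_1,\dots,x_n$. Products over the $x_k$ include all initial momenta.

The *gaps* of the initial state are the sets

$$I_j=\{x_j+h,\ x_j+h+1,\ \dots,\ x_{j-1}-h\},\qquad j=1,\dots,n. \tag{6}$$

For $T$, the gap $I_1$ has no upper end. Define

$$A(y)=\prod_ka(|x_k-y|),\qquad b_j(y)=\prod_{k\le j}\frac1{a(u_k-y)}\prod_{k>j}\frac1{a(y-u_k)},\qquad \kappa(t)=\frac1{t+h}-\frac1{t-h}, \tag{7}$$

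and

$$\gamma(\delta)=\frac{e^{-i\pi\delta}\sin\pi(\lambda-\delta)}{\pi}.$$

The function $\gamma$ has period one. Our main result is the following.

*Let $\lambda>0$, $x\in X_N$, $u\in X_n$, and suppose $\delta=u_1-x_1\notin\mathbb Z+\lambda\mathbb Z$. Then for $O=\psi$ and $O=T$*

$$\boxed{\ \langle u|O|x\rangle=C_O\,\gamma(\delta)^n\left[\frac{\Pi(u)}{\Pi(x)}\right]^{1/2}\det_{1\le i,j\le n}M_{ij},\qquad M_{ij}=\sum_{y\in I_j}A(y)\,b_j(y)\,\kappa(u_i-y),\ } \tag{8}$$

*where $C_\psi=(2\pi)^{-1/2}e^{i\pi nh}$ and $C_T=1$. For the remaining values of $\delta$, the form-factor is the limit of (8) with $u$ replaced by $u+\sigma$ and $\sigma\to0$.*

The last sentence follows from the rest, because the integrals (5) are entire in $\sigma$. The condition on $\delta$ makes every term of (8) finite.

We shall use three known facts about Jack polynomials. The first two are the branching rule and the one-row Pieri rule ([12], Ch. VI, §§6, 7, 10; see also [13]). In the normalization (4) they read

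$$\Phi_x(0,\theta)=\frac{\Gamma(N\lambda)}{\Gamma(\lambda)^N\Delta(x)\Pi(x)}\sum_{y_j\in I_j}\Delta(y)\prod_{j=1}^nA(y_j)\ \Phi_y(\theta)\qquad(N=n+1), \tag{9}$$

$$\prod_l(1-wz_l)^{-\lambda}\,\Phi_x=\frac{1}{\Gamma(\lambda)^n\Delta(x)\Pi(x)}\sum_{y_j\in I_j}\Delta(y)\prod_{j=1}^nw^{\,y_j-x_j-h}A(y_j)\ \Phi_{y-h}\qquad(N=n), \tag{10}$$

with $|w|<1$. The third is Kadell's integral [14], in the circular form of [4], Eq. (2.16). For a partition $\omega$ with at most $n$ parts,

$$\int_{D_n}\Psi_0^2\,P_\omega\prod_le^{-is\theta_l}\Big(2\sin\frac{\theta_l}2\Big)^\lambda d\theta=\frac{K_\omega\,e^{-i\pi ns}}{\prod_j\Gamma(1+h+s+\lambda(j-1)-\omega_j)\,\Gamma(1+h-s+\lambda(n-j)+\omega_j)}, \tag{11}$$

where $K_\omega$ does not depend on $s$.

Removing a particle at the origin leaves behind the factor $\prod_l(2\sin\frac{\theta_l}2)^\lambda$. The main task is therefore to evaluate an integral with two Jack polynomials,

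$$J(y,u)=\int_{D_n}\frac{d\theta}{(2\pi)^n}\,\Psi_0^2\,\overline{\Phi_u}\,\Phi_y\prod_l\Big(2\sin\frac{\theta_l}2\Big)^\lambda,\qquad y,u\in X_n .$$

The known product evaluations of such integrals [14,15] require a different exponent or a shifted argument. In the present case the answer contains a determinant of Izergin's type [16].

*If $\delta=u_1-y_1+h\notin\mathbb Z+\lambda\mathbb Z$, then*

$$J(y,u)=\frac{c_n^2\,[e^{i\pi h}\gamma(\delta)\Gamma(\lambda)]^n}{\Delta(u)\Delta(y)}\ \det_{1\le i,j\le n}\big[\,b_j(y_j)\,\kappa(u_i-y_j)\big]. \tag{12}$$

We prove (12) in three steps, taking $\lambda$ irrational until the end.

The first step is to invert the Pieri rule. This is a version of the inversion in [11], and related determinants occur in the shuffle algebra [17]. We give a short direct proof.

Let $(t)_m$ be the rising factorial. With $y_j=x_j+m_j+h$, the ratio $(x_{jk}+\lambda)_{m_j}/(x_{jk}+1)_{m_j}$ equals $a(|y_j-x_k|)/a(|x_{jk}+h|)$ for $y_j\in I_j$. Hence the coefficient of $w^{|m|}\Phi_{x+m}$ in (10) takes the form used in [18]:

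$$\mathcal G(x,x+m)=\frac{\Delta(x+m)}{\Delta(x)}\prod_jg_j(m_j),\qquad g_j(m)=\prod_k\frac{(x_{jk}+\lambda)_m}{(x_{jk}+1)_m}. \tag{13}$$

The factor $k=j-1$ vanishes when $y_j$ lies above $I_j$, so all $m\in\mathbb Z_{\ge0}^n$ may be admitted.

Set $H_{ij}(0)=\delta_{ij}$, and for integers $r\ge1$ set

$$H_{ij}(r)=\frac{(-\lambda)_r}{r!}\prod_{k\ne j}\frac{(u_{kj}+1-\lambda)_r}{(u_{kj})_r}\cdot\frac{r(r-\lambda)}{(u_{ij}+r)(u_{ij}+r-\lambda)} . \tag{14}$$

We claim that the coefficient of $\Phi_u$ in the series $\prod_l(1-z_l)^\lambda\,\Phi_v$ is

$$\mathcal H(v,u)=\frac{\Delta(u)}{\Delta(v)}\det\big[H_{ij}(u_j-v_j)\big] \tag{15}$$

when $u-v\in\mathbb Z_{\ge0}^n$, and zero otherwise. Since $\mathcal G$ is unitriangular, it suffices to show that $\mathcal G\mathcal H=1$.

Let $u=x+d$ with $d\in\mathbb Z_{\ge0}^n$. The factors $\Delta(v)$ cancel, and linearity in the columns gives

$$\sum_v\mathcal G(x,v)\mathcal H(v,u)=\frac{\Delta(u)}{\Delta(x)}\det B,\qquad B_{ij}=\sum_{m=0}^{d_j}g_j(m)H_{ij}(d_j-m).$$

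For $d=0$ the matrix $B$ is the identity. For $d\neq0$ we must show that $\det B=0$.

At fixed $d$, the entries of $B$ are rational in $x$. They are regular on $X_n$. Indeed, the factor $u_{ij}+r-\lambda$ in (14) cancels against the numerator, and every other denominator is a product of positive integers and numbers in $\mathbb Z+\lambda(k-j)$ with $k\ne j$. We may therefore take $x$ to be a generic complex vector.

Up to a factor depending only on $j$, the summand of $B_{ij}$ is the value at $\xi=x_j+m$ of

$$\frac{\Omega(\xi)}{(u_i-\xi)(u_i-\xi-\lambda)},\qquad \Omega(\xi)=\prod_k\frac{\Gamma(\xi-x_k+\lambda)\,\Gamma(u_k-\xi+1-\lambda)}{\Gamma(\xi-x_k+1)\,\Gamma(u_k-\xi)} .$$

At $\xi=u_j$ this value is taken by continuity. Introduce

$$Y(\xi)=\frac{\prod_i(\xi-u_i)}{\prod_k(\xi-x_k)},\qquad f(\xi)=\frac{\Omega(\xi)}{Y(\xi)}, \tag{16}$$

and write $1/Y(\xi)=1+\sum_i\alpha_i/(\xi-u_i)$. The recurrence for the gamma function gives $f(\xi+1)=\Omega(\xi)/Y(\xi+\lambda)$. Therefore

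$$f(\xi+1)-f(\xi)=-\lambda\sum_i\frac{\alpha_i\,\Omega(\xi)}{(u_i-\xi)(u_i-\xi-\lambda)} .$$

The denominator of $f$ contains $\Gamma(\xi-x_j)\Gamma(u_j-\xi+1)$, so $f(x_j)=f(u_j+1)=0$. Summing over $\xi=x_j,\dots,u_j$ gives $\sum_i\alpha_iB_{ij}=0$ for every $j$. For $d\ne0$ the $\alpha_i$ are not all zero. Hence $\det B=0$, and (15) is proved.

The second step is to deduce (12) when $\delta$ is a large positive integer. Put $t_{ij}=u_i-y_j$. The reflection formula gives

$$\frac{e^{i\pi h}\gamma(\delta)}{a(t_{jj})}=\frac{e^{-i\pi t_{jj}}}{\Gamma(h+t_{jj})\,\Gamma(h-t_{jj})}. \tag{17}$$

With this substitution, the right side of (12) is regular at these values of $\delta$.

On $0<\theta<2\pi$ we have

$$\Big(2\sin\frac\theta2\Big)^\lambda=e^{i\pi h}e^{-ih\theta}(1-z)^\lambda. \tag{18}$$

Orthogonality and the norm in (4) then give

$$J(y,u)=\frac{e^{i\pi nh}c_n^2}{\Delta(u)^2\Pi(u)}\,\mathcal H(y-h,u).$$

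In column $j$ of (15) the argument is $r=t_{jj}+h\ge1$. The factors of (14) with $k\neq j$ are

$$\frac{(u_{kj}+1-\lambda)_r}{(u_{kj})_r}=\frac{a(u_{kj}-h)}{a(t_{kj})}\quad(k<j),\qquad \frac{(u_{kj}+1-\lambda)_r}{(u_{kj})_r}=\frac{a(u_{jk}+h)}{a(-t_{kj})}\quad(k>j).$$

The numerators on the right multiply, over all columns, to $\Pi(u)$. The rest of (14), times $e^{i\pi h}$, equals $\Gamma(\lambda)\kappa(t_{ij})$ times the right side of (17). This gives (12) for large integer $\delta$.

The third step is to interpolate in $\delta$, keeping $y$ and the differences $u_{ij}$ fixed. The product $\overline{\Phi_u}\Phi_y$ is $e^{-i(\delta-h)\sum_l\theta_l}$ times a fixed symmetric Laurent polynomial. Write this polynomial as a power of $z_1\cdots z_n$ times a finite sum of Jack polynomials. By (11), $J$ is a rational function of $\delta$ times

$$\mathcal M(\delta)=e^{-i\pi n\delta}\prod_{j=1}^n\frac1{\Gamma(\delta+\lambda(j-1))\,\Gamma(\lambda-\delta+\lambda(n-j))} .$$

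The right side of (12) has the same form. To see this, note that $t_{kj}\in\delta-h+\lambda(j-k)+\mathbb Z$. Up to rational factors the products in $b_j$ telescope:

$$\prod_{k<j}\frac1{a(t_{kj})}\simeq\frac{\Gamma(\delta)}{\Gamma(\delta+\lambda(j-1))},\qquad \prod_{k>j}\frac1{a(-t_{kj})}\simeq\frac{\Gamma(\lambda-\delta)}{\Gamma(\lambda-\delta+\lambda(n-j))}.$$

The factor (17) cancels both numerators and supplies $e^{-i\pi\delta}$.

Since $\lambda$ is irrational, $\mathcal M$ does not vanish at positive integers. By the second step, the two rational functions agree at infinitely many points, so they are identical. Thus (12) holds as an identity of meromorphic functions of $\delta$.

Finally, if $\delta\notin\mathbb Z+\lambda_0\mathbb Z$, both sides are continuous in $\lambda$ near $\lambda_0$ at fixed partitions and fixed $\delta$. This extends (12) to all $\lambda>0$.

We can now prove (8). For $O=\psi$, insert (4) and (9) into (5) and integrate with (12). Every $y_1\in I_1$ gives the same $\delta$ modulo one, namely $u_1-x_1$. The Vandermonde product $\Delta(y)$ in (9) cancels the one in (12). Using $c_N=c_n\Gamma(N\lambda)/\Gamma(\lambda)$, we obtain

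$$\langle u|\psi|x\rangle=C_\psi\,\gamma(\delta)^n\left[\frac{\Pi(u)}{\Pi(x)}\right]^{1/2}\sum_{y_1\in I_1}\cdots\sum_{y_n\in I_n}\det\big[A(y_j)\,b_j(y_j)\,\kappa(u_i-y_j)\big]. \tag{19}$$

Each $y_j$ occurs in only one column, and the summation ranges are independent. The sums therefore move inside the determinant, which gives (8).

For $O=T$, insert the factor $\prod_l[(1-z_l)/(1-wz_l)]^\lambda$ with $0<w<1$ into (5). Apply (10), (18) and (12). The same cancellation gives (8) with an extra weight $w^{y-x_j-h}$ in column $j$.

Now let $w\to1$. The inserted factor is bounded by $2^{n\lambda}$ and tends to one, so the integral tends to $\langle u|T|x\rangle$. In the one infinite column, $A(y)b_1(y)$ is bounded as $y\to\infty$ along $I_1$. This follows from $a(t)\sim t^{\lambda-1}$ and the reflection formula. Since $\kappa=O(y^{-2})$, the series converges absolutely at $w=1$. The proof of (8) is complete.

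The density follows from the twist field, as it does for the ground state [4]. Let $u-x\in\mathbb Z^n$ and $k=|u|-|x|\ne0$. Expand $\langle u+\sigma|T|x\rangle=\langle u|e^{-i\sigma\sum_j\theta_j}|x\rangle$ to first order in $\sigma$, and use $\langle u|\rho(\theta)|x\rangle=e^{-ik\theta}\langle u|\rho(0)|x\rangle$. The result is

$$\langle u|\rho(0)|x\rangle=\frac k{2\pi}\lim_{\sigma\to0}\frac{\langle u+\sigma|T|x\rangle}{\sigma}. \tag{20}$$

For $k=0$ the matrix element is $n\delta_{ux}/2\pi$.

Formula (19) is a free-field average in momentum space. Take three vertex operators $V$, $U$, $\Lambda$ of the form $e^{\phi^+}e^{\phi^-}$, with $\langle0|\phi^+=0$ and $\phi^-|0\rangle=0$. As in Korepin's dual fields [19], the commutators $[\phi^-,\phi^+]$ can be any prescribed numbers. We choose them so that an operator at $t$, standing to the left of one at $t'$, contributes the following function of $t-t'$:

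| pair | contraction |
|---|---|
| $UU$ | $\varrho$ |
| $VV$ | $1/\varrho$ |
| $V\Lambda$, $\Lambda V$ | $a$ |
| $U\Lambda$, $\Lambda U$ | $1/a$ |
| all others | $1$ |

Here $\varrho(t)=[a(t+h)a(t-h)]^{1/2}$.

Let $\chi$ be an independent free fermion with $\langle\chi(t)\chi^\dagger(t')\rangle=1/(t-t')$. It is the exponential of a boson with the logarithmic propagator used in [5]. Define

$$Z(u)=U(u)\,[\chi(u+h)-\chi(u-h)],\qquad Q_j=\sum_{y\in I_j}\Lambda(y)\,\chi^\dagger(y).$$

By Wick's theorem the fermions give $\det[\kappa(u_i-y_j)]$. The bosons give $[\Pi(u)/\Pi(x)]^{1/2}\prod_jA(y_j)b_j(y_j)$. Hence

$$\langle u|\psi|x\rangle=C_\psi\,\gamma(\delta)^n\,\langle0|\,V(x_0)\,Z(u_1)Q_1V(x_1)\cdots Z(u_n)Q_nV(x_n)\,|0\rangle . \tag{21}$$

The form-factor of $T$ is the same expression without $C_\psi$ and $V(x_0)$. The operators $V$ and $Z$ do not depend on the states. The $Q_j$ play the role of the screening charges in Lukyanov's construction for massive field theories [20].

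The size of the determinant is really set by the initial state alone. Call a gap *closed* if it consists of the single point $x_j+h$, and *open* otherwise. Let $\mathcal O$ be the set of indices of open gaps. Each quasiparticle or quasihole opens at most one gap.

Take $Y$ from (16), now with all $N$ initial momenta in the denominator. Let $\beta_k$ be its residue at $x_k$, and put

$$R_l(\eta)=\frac1{Y(\eta)}\sum_{k\ge l}\frac{\beta_k}{\eta-x_k},\qquad K_{lj}=\sum_{y\in I_j}A(y)\,b_j(y)\,\big[R_l(y-h)-R_l(y+h)\big].$$

*Under the assumptions of (8),*

$$\det M=(-1)^{N(N-1)/2}\,\frac{\Delta(u)\Delta(x)}{\prod_{i,k}(u_i-x_k)}\ \prod_{j\notin\mathcal O}A(x_j+h)\,b_j(x_j+h)\ \det_{l,j\in\mathcal O}K_{lj}. \tag{22}$$

To prove this, expand $Y(\xi)/[(\xi-\eta)Y(\eta)]$ in partial fractions in $\xi$, and set $\xi=u_i$. This gives

$$\frac1{u_i-\eta}=\sum_k\frac{\beta_k}{(\eta-x_k)\,Y(\eta)}\cdot\frac1{u_i-x_k}. \tag{23}$$

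Let $E_{il}=1/(u_i-x_l)-1/(u_i-x_{l-1})$, omitting the term with $x_0$ in the case of $T$. For $T$, the right side of (23) is $\sum_lE_{il}R_l(\eta)$. For $\psi$, the coefficients in (23) sum to one, so there is an additional term $1/(u_i-x_0)$, which does not depend on $\eta$. Taking the difference between $\eta=y-h$ and $\eta=y+h$ yields $M=EK$ in both cases.

Now $R_l(x_k)$ is one for $k\ge l$ and zero for $k<l$. The column of $K$ that belongs to a closed gap therefore has only its diagonal entry, $A(x_j+h)b_j(x_j+h)$. For $T$, $\det E$ is a Cauchy determinant. For $\psi$, it is the leading coefficient of a Cauchy determinant in which an extra variable $u_0$ tends to infinity. In both cases it equals the first factor of (22), which completes the proof.

Two special cases connect these formulas with known results. At $\lambda=1$ we have $a=1$, the sums in (8) telescope, and $M=E$. We recover the Cauchy determinant of free fermions and impenetrable bosons.

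In the ground state, at any $\lambda$, the field $\psi$ has no open gaps and (22) is a pure product. For $y_j=x_j+h$,

$$\frac1{a(u-y_j)}=\frac{\Gamma(u-x_{j-1}+1)}{\Gamma(u-x_j)},\qquad \frac1{a(y_j-u)}=\frac{\Gamma(x_j-u+1)}{\Gamma(x_{j-1}-u)} .$$

The products over $j$ telescope, and they cancel both the Cauchy denominator and the sine in $\gamma$. Up to a factor independent of $u$, we are left with

$$\langle u|\psi|\mathrm{vac}\rangle\propto\frac{e^{-i\pi|u|}\,\Delta(u)\,\Pi(u)^{1/2}}{\prod_j\Gamma(1+x_0-u_j)\,\Gamma(1+u_j-x_n)} . \tag{24}$$

This agrees with (11). It is the finite-size form-factor whose thermodynamic limit, at rational coupling and anyonic statistics, is (2) [2]. The pair factor $u_{ij}\varrho(u_{ij})\sim u_{ij}^\lambda$ is the quasiparticle contraction of [5]. The gamma functions depend only on the two Fermi momenta $x_0$ and $x_n$, which is where [5] places the vertex operators representing the field.

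In conclusion, the momentum-space representation proposed in [5] for ground-state form-factors extends to every pair of eigenstates, every real coupling and every statistics, and it is exact at finite size. The extension uses additional free fields and a screening sum for each open gap of the initial state. Equations (8) and (20) make explicit each term in the spectral sums for Green functions and density correlators, whether thermal or multi-time. We have not taken the thermodynamic limit of those sums, and at finite temperature this remains an open problem.
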